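\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alg}{\mathrm{alg}}
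\newcommand{\id}{\mathrm{id}}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\Cb}{C^\flat}
\newcommand{\OCb}{\cO_{C^\flat}}
\newcommand{\isomto}{\xrightarrow{\sim}}

\title[A short proof of Kiyohara's equivalence]{Formal groups and $(\varphi,\Gamma)$-modules:\\ a short proof of Kiyohara's equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite unramified extension of a $p$-adic field $E$, let $L/K$ be finite, and let $H/\cO_K$ be a formal $\cO_E$-module of dimension one and finite height.
Kiyohara has shown that continuous $\cO_E$-representations of $\Gal_L$ are classified by \'etale $(\varphi,\Gamma_L)$-modules over a ring $R_{H,L}$ built from the periods of $H$.
We give a short proof.
The comparison of Galois groups is read off from one explicit generator of $\ker\theta$.
The equivalence of categories comes from one exactness lemma, which covers Frobenius and Galois invariants together and allows us to descend generators and relations.
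The argument also removes the flatness hypothesis from Kiyohara's equivalence for $F$-dynamical systems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main theorem}
Fontaine \cite{Fon} described the Galois representations of a $p$-adic field by semilinear algebra attached to the cyclotomic tower, and Kisin and Ren \cite{KR} treated Lubin--Tate towers.
Kiyohara \cite{Kiy} recently extended both theories to the towers cut out by one-dimensional formal groups, whose Galois groups are usually nonabelian.
His base rings can have dimension greater than one, and their endomorphism $\varphi$ is in general not a lift of Frobenius.

The setting is as follows.
The field $E$ is finite over $\Qp$, the extension $K/E$ is finite and unramified, and $L/K$ is an arbitrary finite extension.
The formal $\cO_E$-module $H$ is defined over $\cO_K$ and has dimension one and finite height.
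Its torsion points generate a field $K_\infty$ over $K$, and we put $L_\infty=LK_\infty$ and $\Gamma_L=\Gal(L_\infty/L)$.
The base ring $R_{H,L}$, its completed strict henselization $R_H^\sep$, and the category of \'etale $(\varphi,\Gamma_L)$-modules are those of \cite{Kiy}; all three are constructed below.
Our purpose is to give a simpler proof of the main theorem of that paper, \cite[Theorem 6.6]{Kiy}.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
The functors
\[
V\mapsto (V\otimes_{\cO_E}R_H^\sep)^{\Gal_{L_\infty}},\qquad
M\mapsto (M\otimes_{R_{H,L}}R_H^\sep)^{\varphi=\id}
\]
are quasi-inverse equivalences between continuous representations of $\Gal_L$ on finitely generated $\cO_E$-modules and \'etale $(\varphi,\Gamma_L)$-modules over $R_{H,L}$.
\end{introthm}

\subsection{Proof strategy}
There are two things to prove, and we shorten both.

The first is that $\Gal_{L_\infty}$ is the absolute Galois group of the residue field of $R_{H,L}$.
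In \cite[Section 4]{Kiy}, one studies the ramification of division towers, proves that $\widehat K_\infty$ is perfectoid, computes its tilt, and applies the tilting equivalence.
We use a single element in place of these steps.
If $\tau_1$ is a period lifting a nonzero $\pi$-torsion point, then
\[
z=[\pi]_H(\tau_1)/\tau_1
\]
generates the kernel of $\theta:\Ainf\to\cO_C$, and its Teichm\"uller coordinates lie in the completed perfection of the period field $k_H\subset\Cb$.
Every isometry of $\Cb$ over $k_H$ therefore acts on $\cO_C=\Ainf/(z)$.
Together with a density lemma, also deduced from $z$, this inverts the restriction map on Galois groups.

The second is an equivalence for $\varphi$-modules over an $F$-dynamical system (Definition \ref{def:fds}).

\begin{introthm}[Theorem \ref{thm:fds}]\label{intro:fds}
For every $F$-dynamical system $(R,\varphi)$ over $\cO_E$ with residue field $k$, \'etale $\varphi$-modules over $R$ are equivalent to continuous representations of $\Gal_k$ on finitely generated $\cO_E$-modules.
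\end{introthm}

This is proved in \cite[Section 5]{Kiy} when $\varphi$ is flat.
The proof there begins with a separate equivalence modulo $\pi$, which uses Fitting ideals.
It continues with torsion modules and ends with a Mittag-Leffler argument for each of the two functors.
Flatness keeps the d\'evissage inside the category of \'etale modules, and it then has to be verified for $R_{H,L}$.

Our observation is that there is no need to stay inside that category.
Over $R^\sep$, taking $\varphi$-invariants is exact on \emph{all} finitely generated $\varphi$-modules, and the same proof applies to Galois invariants.
By Nakayama's lemma an \'etale module then has invariant generators, and so does the module of relations among them.
This proves Theorem \ref{intro:fds} for free and torsion modules at once, in both directions, and without flatness.

\subsection{Relation to earlier work}
The objects in Theorem \ref{intro:main} and the notion of an $F$-dynamical system are due to Kiyohara.
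We assume none of the results of \cite{Kiy}, but the verifications in Lemmas \ref{lem:algebra}, \ref{lem:invariants} and \ref{lem:continuity} and Proposition \ref{prop:RH} follow that paper in substance.
The limit in Lemma \ref{lem:period} is classical; see \cite[Section 1.5.4]{Abr} and \cite[Chapter 4]{FF}.
The element $z$ is modeled on Fontaine's generator $([\epsilon]-1)/([\epsilon^{1/p}]-1)$ and its Lubin--Tate analogue.
The proof of Lemma \ref{lem:dense} specializes the untilting arguments of Fargues--Fontaine \cite{FF} and Kedlaya \cite[Sections 1.4--1.5]{Ked}; see also \cite[Proposition 3.8]{Sch}.
Lifting invariants step by step is Fontaine's method over a Cohen ring \cite{Fon}.
For the absolute Frobenius in characteristic $p$, exactness of invariants on non-\'etale coherent modules belongs to the theory of B\"ockle and Pink \cite{BP}; see also \cite{BL}.
The closest statement in \cite{Kiy} is Lemma 5.11, credited there to Tsuji, which works modulo $\pi$ and relies on contraction.

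\subsection*{Outline}
Section \ref{sec:period} constructs the periods and the ring $R_H$.
Section \ref{sec:galois} compares Galois groups.
Section \ref{sec:fds} proves Theorem \ref{intro:fds}, and Section \ref{sec:main} deduces Theorem \ref{intro:main}.

\section*{Notation}
Fix a uniformizer $\pi$ of $E$.
Let $\Fq$ and $\kappa_K$ be the residue fields of $E$ and $K$, and put $f=[K:E]$.
For a profinite group $G$, the category of continuous representations of $G$ on finitely generated $\cO_E$-modules is denoted $\Rep_{\cO_E}(G)$.

For a perfect $\Fq$-algebra $A$, we abbreviate the ramified Witt ring $W_{\cO_E}(A)$ to $W(A)$.
It is $\pi$-torsion free and $\pi$-adically complete, its elements have unique expansions $y=\sum_i\pi^i[b_i]$, and we write $\overline y=b_0$.
The $q$-power map induces an endomorphism $\varphi$ of $W(A)$.

Let $C$ be the completion of $\overline K$, and put $\Ainf=W(\OCb)$ and $B=W(\Cb)$.
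We use the following standard facts \cite{FF,Schn}.
\begin{itemize}
\item The field $\Cb$ is algebraically closed and complete for $|b|=|b^\sharp|$.
The group $\Gal_K$ acts on it continuously by isometries.
An element $b$ is determined by the sequence $((b^{1/p^m})^\sharp)_m$.
\item The map $\theta:\Ainf\to\cO_C$, $\sum\pi^i[b_i]\mapsto\sum\pi^ib_i^\sharp$, is a $\Gal_K$-equivariant surjection of $W(\Fpbar)$-algebras.
\item The ring $B$ is a topological ring for the \emph{weak topology}, which is the product topology in the coordinates $b_i$.
On $\Ainf$ this is the adic topology of the ideal
\[
J=\theta^{-1}(\pi\cO_C)=\{y\in\Ainf:|\overline y|\le|\pi|\},
\]
and $\Ainf$ is separated and complete.
\end{itemize}

\section{Exponential periods and the period algebra}\label{sec:period}
In this section, we construct the objects that enter the statement of Theorem \ref{intro:main}.
We need three classical facts about $H$ and its special fiber $\overline H$.

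First, a nonzero endomorphism of $\overline H$ is an invertible series in $X^Q$ for some power $Q$ of $p$ \cite[Section 18.3]{Haz}.
Thus for $m\ge1$
\begin{equation}\label{eq:pi}
[\pi^m]_H(X)\equiv g_m(X^{Q_m})\pmod\pi,
\end{equation}
where $Q_m>1$ is a power of $p$ and $g_m\in X\kappa_K[[X]]$ is invertible under composition.

Second, the endomorphisms of $\overline H$ over $\Fpbar$ form the maximal order of a finite-dimensional division algebra $\mathcal D$ over $\Qp$ \cite[Corollary 20.2.14]{Haz}.
The Frobenius $\Pi(X)=X^{q^f}$ is a nonunit of this order and commutes with $\cO_E$.
Its minimal polynomial $P(X)=\sum_{\ell=0}^dc_\ell X^\ell$ over $E$ therefore has $c_d=1$ and $c_\ell\in\pi\cO_E$ for $\ell<d$.

Third, let $\Lambda$ be the ring of endomorphisms of $H$ defined over finite extensions of $K$, embedded in $\overline K$ by the derivative at $0$.
Then $\Lambda$ is the ring of integers of a finite extension $E_H/E$, and $K'=KE_H$ is unramified over $K$ \cite[Proposition 5.1.1, Theorem 5.2.1]{Cox}.
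Applying $\gamma\in\Gal_K$ to the coefficients of $[\lambda]_H$ gives $[\gamma\lambda]_H$, so $[\lambda]_H$ is defined over $\cO_{K'}$.
Let $\sigma\in\Gal(K'/E)$ be the arithmetic Frobenius.

\subsection{The exponential period map}
Let $\widetilde H$ be the $\Lambda$-module of sequences $x=(x_m)_{m\ge0}$ in $\frm_C$ with $[\pi]_H(x_{m+1})=x_m$.
The Tate module $T\subset\widetilde H$ is defined by $x_0=0$.
It is nonzero and finite free over $\Lambda$, the group $\Gal_K$ acts on it semilinearly, and every torsion point of $H$ is a coordinate of an element of $T$.
We write $H(\Ainf)$ for the topologically nilpotent elements of $\Ainf$ with the module structure given by $H$.

\begin{lemma}\label{lem:period}
For $x\in\widetilde H$, choose $\widehat x_m\in\Ainf$ with $\theta(\widehat x_m)\equiv x_m\pmod\pi$.
The limit
\[
\tau(x)=\lim_{m\to\infty}[\pi^m]_H(\widehat x_m)
\]
exists and does not depend on the choices.
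The map $\tau:\widetilde H\to H(\Ainf)$ is $\Lambda$-linear and $\Gal_K$-equivariant, and it satisfies $\theta(\tau(x))=x_0$ and
\begin{equation}\label{eq:relation}
\sideset{}{_H}\sum_{\ell=0}^d[c_\ell]_H\bigl(\varphi^{f\ell}(\tau(x))\bigr)=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:pi}, the derivative of $[\pi]_H$ is divisible by $\pi$.
By Taylor's formula, $[\pi]_H$ therefore turns a congruence modulo $J^r$, $r\ge1$, into one modulo $J^{r+1}$.
Now $\widehat x_m$ is well defined modulo $J$ and is congruent to $[\pi]_H(\widehat x_{m+1})$, which gives existence and independence.
The choices $\widehat x_m+_H\widehat y_m$, $[\lambda]_H(\widehat x_m)$ and $\gamma(\widehat x_m)$ give linearity and equivariance.
A choice with $\theta(\widehat x_m)=x_m$ gives $\theta(\tau(x))=x_0$.

Write the left side of \eqref{eq:relation} as $\cP(\tau(x))$.
The operator $\cP$ is continuous, commutes with $[\pi]_H$, and reduces modulo $\pi$ to $P(\Pi)=0$.
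Hence
\[
\cP([\pi^m]_H(\widehat x_m))=[\pi^m]_H(\cP(\widehat x_m))\in J^{m+1},
\]
and \eqref{eq:relation} follows in the limit.
\end{proof}

\begin{remark}
In \cite{Kiy}, the period of $x$ is the zeroth term of a division sequence in $H(\Ainf)$ lifting $x$.
Taking that sequence for $(\widehat x_m)$ shows that the two definitions agree.
Here $p$-division and $\pi$-division sequences are identified as usual, since $p$ is a unit times a power of $\pi$.
\end{remark}

\subsection{The period algebra}
Fix a $\Lambda$-basis $\alpha_1,\dots,\alpha_n$ of $T$, and put
\[
\cA_H=\cO_{K'}[[t_{j,i}:0\le j<df,\ 1\le i\le n]].
\]
Let $H_j$ be the formal group with $\Lambda$-action obtained by applying $\sigma^j$ to the coefficients of $H$ and of each $[\lambda]_H$.
For $j<df$, let $t_j:T\to H_j(\cA_H)$ be the $\Lambda$-linear map with $t_j(\alpha_i)=t_{j,i}$.
Set
\begin{equation}\label{eq:last}
t_{df}(\alpha)=\sideset{}{_H}\sum_{\ell=0}^{d-1}[-c_\ell]_H(t_{f\ell}(\alpha)).
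\end{equation}
We define continuous endomorphisms $\varphi$ and $\gamma\in\Gal_K$ of $\cA_H$, acting on $\cO_{K'}$ by $\sigma$ and $\gamma$, and a continuous $\cO_{K'}$-algebra map $\xi:\cA_H\to\Ainf$, by
\[
\varphi(t_{j,i})=t_{j+1}(\alpha_i),\qquad
\gamma(t_{j,i})=t_j(\gamma\alpha_i),\qquad
\xi(t_{j,i})=\varphi^j(\tau(\alpha_i)).
\]

\begin{lemma}\label{lem:algebra}
These formulas give an action of $\Gal_K$ on $\cA_H$ that commutes with $\varphi$ and is trivial on $\Gal_{K_\infty}$.
The map $\xi$ commutes with $\varphi$ and $\Gal_K$.
\end{lemma}

\begin{proof}
In $\mathcal D$ we have $\Pi^\ell\lambda=\sigma^{f\ell}(\lambda)\Pi^\ell$ for $\lambda\in\Lambda$.
The nonzero terms of $\sum c_\ell\Pi^\ell=0$ are thus simultaneous eigenvectors for right multiplication by $\Lambda$ on the left $E_H$-vector space $\mathcal D$.
Those with $\sigma^{f\ell}|_\Lambda=\sigma^{df}|_\Lambda$ must sum to zero on their own, and by minimality of $P$ there are no others.
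So $H_{f\ell}=H_{df}$ whenever $c_\ell\ne0$, and $t_{df}:T\to H_{df}(\cA_H)$ is $\Lambda$-linear.

For $j<df$ and all $\alpha\in T$, we now have
\[
\varphi(t_j(\alpha))=t_{j+1}(\alpha),\qquad
\gamma(t_j(\alpha))=t_j(\gamma\alpha),\qquad
\xi(t_j(\alpha))=\varphi^j(\tau(\alpha)).
\]
Indeed, in each case the two sides agree on the basis and are $\Lambda$-linear in $\alpha$, or $\gamma$-semilinear in the second case.
By \eqref{eq:last} and \eqref{eq:relation}, the last two identities also hold for $j=df$.
The group law for the action, its commutation with $\varphi$, and the equivariance of $\xi$ follow by evaluating on the variables.
Finally, an element of $\Gal_{K_\infty}$ fixes $T$.
By semilinearity it fixes $\Lambda$, hence $K'$, hence $\cA_H$.
\end{proof}

Let $\frp_H$ be the kernel of the reduction $\cA_H\to\OCb$ of $\xi$.
Define $R_H$ as the completion of the local ring $(\cA_H)_{\frp_H}$.
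Its residue field $k_H\subset\Cb$ is the \emph{period field}.
It contains $\kappa_K[[\overline{\tau(\alpha)}]]$ for every $\alpha\in T$, because $\tau(\alpha)=\xi(t_0(\alpha))$.

By Lemma \ref{lem:algebra}, the ideal $\frp_H$ is Galois stable and $\varphi^{-1}(\frp_H)=\frp_H$.
Hence $\varphi$ and $\Gal_K$ act on $R_H$, and $\varphi$ induces the $q$-power map on $k_H$.
Since $\xi$ maps $\frp_H$ into $\pi B$ and its complement into $B^\times$, it extends to an equivariant local homomorphism $R_H\to B$.

\section{Comparison of Galois groups}\label{sec:galois}
In this section, we identify $\Gal_{K_\infty}$ with a decomposition group of $k_H$.
Let $k_H^\sep\subset k_H^\alg$ be the separable and algebraic closures of $k_H$ in $\Cb$.
Let $w$ be the induced valuation on $k_H^\sep$, and let $D_w\subset\Gal_{k_H}$ be the subgroup preserving $w$.

\begin{theorem}\label{thm:galois}
The action on $\Cb$ gives an isomorphism of profinite groups $\Gal_{K_\infty}\isomto D_w$.
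\end{theorem}

\subsection{A generator of $\ker\theta$}
Let $F\subset\Cb$ be the closure of the perfection of $k_H$.
Then $W(\cO_F)$ is a closed $\cO_K$-subalgebra of $\Ainf$.

\begin{lemma}\label{lem:z}
\begin{enumerate}
\item Every torsion point of $H$ lies in $\theta(W(\cO_F))$.
\item The ideal $\ker\theta$ has a generator $z=[a]+\pi u$ with $a\in\frm_F$ and $u\in W(\cO_F)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\in T$, and put $\tau_m=\tau((x_m,x_{m+1},\dots))$.
Then $\theta(\tau_m)=x_m$ and $[\pi^m]_H(\tau_m)=\tau_0$.
By \eqref{eq:pi} we have $\overline\tau_m^{\,Q_m}=g_m^{-1}(\overline\tau_0)\in k_H$, so $\overline\tau_m\in\frm_F$.
The Teichm\"uller lifts of these elements are admissible choices in Lemma \ref{lem:period}.
Therefore
\begin{equation}\label{eq:teich}
\tau_j=\lim_{m\to\infty}[\pi^m]_H\bigl([\overline\tau_{j+m}]\bigr)\in W(\cO_F),
\end{equation}
and $x_j=\theta(\tau_j)\in\theta(W(\cO_F))$.

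(ii) Take $x\in T$ with $x_1\ne0$.
Write $[\pi]_H(X)=X(\pi+Xh(X))$ with $h\in\cO_K[[X]]$, and put
\[
z=\pi+\tau_1h(\tau_1)\in W(\cO_F).
\]
From $x_1\theta(z)=x_0=0$ we get $\theta(z)=0$.
Write $z=[a]+\pi u$ with $a=\overline z\in\frm_F$ and $u\in W(\cO_F)$.
The continuous map $\Ainf\to W(\Fpbar)$ induced by the residue map kills $[a]$, and it kills $\tau_1$ by \eqref{eq:teich}.
It thus sends $u$ to $1$, so $u$ is a unit of $W(\cO_F)$.
In particular, $|a|=|\pi\theta(u)|=|\pi|$.

If $y\in\ker\theta$, then $|\overline y|\le|a|$, so $y=z[\overline y/a]+\pi y'$ with $y'\in\ker\theta$.
Iterating gives $y\in z\Ainf$.
\end{proof}

\begin{lemma}\label{lem:dense}
The field $k_H^\alg$ is dense in $\Cb$.
\end{lemma}

\begin{proof}
Let $\Omega\supset F$ be its closure, which is algebraically closed by continuity of roots.
Put $A=\theta(W(\cO_\Omega))\subset\cO_C$.
Since $\theta(z)=0$, we have $\pi\in a^\sharp A^\times$.

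We first show that every nonzero $y\in A$ lies in $b^\sharp A^\times$ for some $b\in\cO_\Omega$.
After dividing by a power of $\pi$, we may assume $y\notin\pi A$.
Write $y=b^\sharp+a^\sharp y'$ with $b\in\cO_\Omega$ and $y'\in A$.
Then $|b|>|a|$, since $y\notin a^\sharp A$.
So $y=b^\sharp(1+(a/b)^\sharp y')$, and the second factor is the image of a unit of $W(\cO_\Omega)$.

It follows that $C'=A[1/\pi]$ is a subfield of $C$ with valuation ring $A$ and with divisible value group $|\Omega^\times|$.
It is complete, because any series $\sum\pi^iy_i$ with $y_i\in A$ lifts to a convergent series in $W(\cO_\Omega)$.

Let $x\in C$ be algebraic of degree $r$ over $C'$.
We claim that $|x-y|\le|\pi|^{1/r}|x|$ for some $y\in C'$.
We may assume $x\neq0$ and, after scaling, $|x|=1$.
The minimal polynomial $\mu$ of $x$ then lies in $A[X]$.
It has a root in $A/\pi A$, because this ring is a quotient of $\cO_\Omega$.
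A lift $y\in A$ of that root satisfies $|x-y|^r=|\mu(y)|\le|\pi|$, proving the claim.
Since $x-y$ again has degree $r$, iteration shows that $x$ is a limit of elements of $C'$.
Hence $C'\supset\overline K$, and so $A=\cO_C$.

Thus $\Ainf=W(\cO_\Omega)+z\Ainf$.
Modulo $\pi$ this reads $\OCb=\cO_\Omega+a\OCb$.
As $a\in\frm_\Omega$ and $\Omega$ is complete, we conclude that $\OCb=\cO_\Omega$.
\end{proof}

\subsection{The decomposition group}
\begin{proof}[Proof of Theorem \ref{thm:galois}]
An element of $D_w$ extends uniquely to an isometry of $k_H^\alg$, and by Lemma \ref{lem:dense} to one of $\Cb$.
So $D_w$ is the group of isometric automorphisms of $\Cb$ that fix $k_H$, or equivalently $F$, pointwise.
By Lemma \ref{lem:algebra}, the group $\Gal_{K_\infty}$ maps to $D_w$.

Let $g\in D_w$.
It acts on $\Ainf$ and fixes $W(\cO_F)$, which contains $z$.
It therefore induces an $\cO_K$-algebra automorphism $g^\sharp$ of $\Ainf/(z)=\cO_C$.
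Such an automorphism is $\pi$-adically continuous, so it is given by an element of $\Gal_K$, and this element lies in $\Gal_{K_\infty}$ by Lemma \ref{lem:z}(i).
Since $g^\sharp(b^\sharp)=g(b)^\sharp$ for all $b\in\OCb$, the element $g^\sharp$ acts on $\Cb$ as $g$.
Conversely, if $g$ is induced by $\gamma\in\Gal_{K_\infty}$, then $g^\sharp=\gamma$ because $\theta$ is an equivariant surjection.
Hence $\Gal_{K_\infty}\to D_w$ is bijective.

The stabilizer in $\Gal_{K_\infty}$ of an element of $k_H^\sep$ is closed and of finite index, hence open.
So the bijection is continuous, and it is a homeomorphism by compactness.
\end{proof}

Put $k_{H,L}=(k_H^\sep)^{\Gal_{L_\infty}}$.
By Theorem \ref{thm:galois}, the field $k_{H,K}=(k_H^\sep)^{D_w}$ is the henselization of $k_H$, as in \cite{Kiy}, and Galois theory gives
\begin{equation}\label{eq:galois}
\Gal_{L_\infty}\isomto\Gal(k_H^\sep/k_{H,L}).
\end{equation}

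\section{\'Etale $\varphi$-modules over $F$-dynamical systems}\label{sec:fds}
In this section, we prove Theorem \ref{intro:fds} and check that it applies to $R_H$.

\subsection{Definitions}
Let $(R,\frm)$ be a complete Noetherian local ring with residue field $k$, and let $k'/k$ be separable algebraic.
Let $R_{k'}$ be the completion of the union of the finite \'etale local $R$-algebras that correspond to the finite subextensions of $k'/k$.
It is a complete Noetherian local ring, faithfully flat over $R$, with maximal ideal $\frm R_{k'}$ and residue field $k'$; see \cite[$0_{\mathrm{III}}$, 10.3.1; IV, 18.5 and 18.8]{EGA}.
Hensel's lemma gives the following universal property.
\begin{itemize}
\item[$(*)$] Given a local homomorphism from $R$ to a complete local ring $R'$ and a compatible embedding of $k'$ in the residue field of $R'$, there is a unique local homomorphism $R_{k'}\to R'$ inducing both.
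\end{itemize}
Write $R^\sep=R_{k^\sep}$.
By $(*)$, we have $(R_{k'})^\sep=R^\sep$, and $\Gal_k$ acts on $R^\sep$.
By construction, it acts on each $R^\sep/\frm^aR^\sep$ with open stabilizers.

\begin{definition}[\cite{Kiy}]\label{def:fds}
Suppose that $R$ is a $\pi$-torsion free $\cO_E$-algebra with $\pi\in\frm$, and that $\varphi$ is a local $\cO_E$-algebra endomorphism of $R$.
The pair $(R,\varphi)$ is an \emph{$F$-dynamical system} if $\varphi$ induces the $q$-power map on $k$ and
\[
\varphi^e(\frm)\subset\frm^2+\pi R\quad\text{for some }e\ge1.
\]
An \emph{\'etale $\varphi$-module} is a finitely generated $R$-module $M$ with a $\varphi$-semilinear endomorphism whose linearization $\varphi^*M\to M$ is bijective.
\end{definition}

By $(*)$, the map $\varphi$ extends uniquely to $R_{k'}$ so as to induce the $q$-power map on $k'$.
The result is again an $F$-dynamical system, since $R_{k'}$ is flat over $R$ and $\frm$ generates its maximal ideal.

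Fix an $F$-dynamical system $(R,\varphi)$, and put $S=R^\sep$ and $G=\Gal_k$.
The actions of $\varphi$ and $G$ on $S$ commute, by the uniqueness in $(*)$.

\begin{lemma}\label{lem:invariants}
We have $S^G=R$ and $S^{\varphi=\id}=\cO_E$.
\end{lemma}

\begin{proof}
Since $S$ is flat over $R$, we have $\frm^aS/\frm^{a+1}S=(\frm^a/\frm^{a+1})\otimes_kk^\sep$, and its $G$-invariants are $\frm^a/\frm^{a+1}$.
Successive approximation gives $S^G=R$.

Let $s\in S$ be fixed by $\varphi$.
Its residue lies in $\Fq$, so $s-c\in\frm S$ for some $c\in\cO_E$.
For every $j$ we have $s-c=\varphi^{ej}(s-c)\in\frm^{2^j}S+\pi S$.
By Krull's intersection theorem $s=c+\pi s'$ for some $s'\in S$, and $s'$ is fixed because $S$ is $\pi$-torsion free.
Iterating gives $s\in\cO_E$.
\end{proof}

\subsection{Exactness of invariants}
Let $\Delta$ be either the monoid $\varphi^{\NN}$ or the group $G$.
A \emph{$\Delta$-module} is a finitely generated $S$-module $N$ with a semilinear action of $\Delta$.
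When $\Delta=G$, we require open stabilizers on each $N/\frm^aN$.
Quotients by stable submodules are $\Delta$-modules, and so are the stable submodules themselves, by the Artin--Rees lemma.

Call $N$ \emph{nondegenerate} if $\delta(N)$ generates $N$ for every $\delta\in\Delta$, and \emph{\'etale} if every linearization $\delta^*N\to N$ is bijective.
\'Etale modules are nondegenerate, and both conditions are automatic for $\Delta=G$.
We put $H^1(\varphi^\NN,N)=N/(\varphi-\id)N$, and for $G$ we use continuous cohomology.

\begin{lemma}\label{lem:field}
Let $U$ be a $\Delta$-module killed by $\frm$, so that $U$ is a finite-dimensional $k^\sep$-vector space.
\begin{enumerate}
\item If $U$ is nondegenerate, it has a basis of invariant vectors.
\item In all cases, $H^1(\Delta,U)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Delta=G$, part (i) is Hilbert's Theorem 90 for $\mathrm{GL}_r$, and it reduces (ii) to $H^1(G,k^\sep)=0$; see \cite[Chapter X, \S1]{Ser}.
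For $\Delta=\varphi^\NN$, part (i) is Lang's theorem over a separably closed field; see \cite[Proposition 4.1.1]{Katz} or \cite[Proposition 1.2.6]{Fon}.
For (ii), the spans of the sets $\varphi^j(U)$ decrease, so they stabilize at a nondegenerate subspace $U'$.
In an invariant basis of $U'$, the map $\varphi-\id$ is $c\mapsto c^q-c$ in each coordinate, hence is surjective on $U'$.
Every $y\in U$ is congruent modulo $(\varphi-\id)U$ to $\varphi^j(y)$, which lies in $U'$ for large $j$.
\end{proof}

\begin{lemma}\label{lem:exact}
The functor $N\mapsto N^\Delta$ is exact on $\Delta$-modules.
Every nondegenerate $\Delta$-module is generated by its invariants.
\end{lemma}

\begin{proof}
Left exactness is clear.
Let $I\subset N$ be a stable submodule, and let $x_0\in N$ be invariant modulo $I$.
Suppose that $x_a\in x_0+I$ is invariant modulo $\frm^aI$, and put $U=\frm^aI/\frm^{a+1}I$.
The element $\varphi(x_a)-x_a$, or the cocycle $g\mapsto gx_a-x_a$, defines a class in $H^1(\Delta,U)$.
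The cocycle is continuous because $I\cap\frm^bN\subset\frm^{a+1}I$ for large $b$.
By Lemma \ref{lem:field}(ii) the class vanishes, so some $x_{a+1}\in x_a+\frm^aI$ is invariant modulo $\frm^{a+1}I$.
Since $I$ is $\frm$-adically separated and complete, the $x_a$ converge to an invariant element of $x_0+I$.
This proves exactness.

If $N$ is nondegenerate, so is $N/\frm N$, which then has an invariant basis by Lemma \ref{lem:field}(i).
This basis lifts to $N^\Delta$ by exactness, and the lifts generate $N$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:descent}
Put $S_0=S^\Delta$, which is $\cO_E$ or $R$ by Lemma \ref{lem:invariants}.
\begin{enumerate}
\item For a finitely generated $S_0$-module $X$, the map $X\to(X\otimes_{S_0}S)^\Delta$ is bijective.
\item For an \'etale $\Delta$-module $N$, the $S_0$-module $N^\Delta$ is finitely generated, and the map $N^\Delta\otimes_{S_0}S\to N$ is bijective.
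\end{enumerate}
\end{proposition}

\begin{proof}
(i) The assertion holds for finite free $X$.
Both sides are right exact in $X$ by Lemma \ref{lem:exact}, and $X$ is finitely presented.

(ii) By Lemma \ref{lem:exact}, we can choose invariant generators of $N$ and write $N=S^r/I$, with $\Delta$ acting on $S^r$ coordinatewise.
For $\delta\in\Delta$, right exactness of base change identifies the linearization $\delta^*N\to N$ with the projection
\[
S^r/S\delta(I)\to S^r/I.
\]
Since $N$ is \'etale, $S\delta(I)=I$.
So $I$ is nondegenerate, and a second application of Lemma \ref{lem:exact} gives $I=S\cdot I^\Delta$.
By exactness $N^\Delta=S_0^r/I^\Delta$, and therefore
\[
N^\Delta\otimes_{S_0}S=S^r/(S\cdot I^\Delta)=N.\qedhere
\]
\end{proof}

\subsection{The equivalence}
\begin{theorem}\label{thm:fds}
The functors
\[
\DD(V)=(V\otimes_{\cO_E}S)^G,\qquad \VV(M)=(M\otimes_RS)^{\varphi=\id}
\]
are quasi-inverse equivalences between $\Rep_{\cO_E}(G)$ and \'etale $\varphi$-modules over $R$.
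Multiplication gives isomorphisms
\begin{equation}\label{eq:comparison}
\DD(V)\otimes_RS\isomto V\otimes_{\cO_E}S,\qquad
\VV(M)\otimes_{\cO_E}S\isomto M\otimes_RS
\end{equation}
that commute with $\varphi$ and $G$.
\end{theorem}

\begin{proof}
The module $V\otimes_{\cO_E}S$ is a $G$-module, because its reduction modulo $\frm^a$ is $(V/\pi^aV)\otimes_{\cO_E}S/\frm^aS$.
The module $M\otimes_RS$ is an \'etale $\varphi^\NN$-module.
Proposition \ref{prop:descent}(ii) shows that $\DD(V)$ and $\VV(M)$ are finitely generated and that the maps \eqref{eq:comparison}, which are equivariant by definition, are bijective.

The linearization of $\varphi$ on $\DD(V)$ becomes bijective after the faithfully flat extension $R\to S$, so $\DD(V)$ is \'etale.
By Proposition \ref{prop:descent}(i) and \eqref{eq:comparison}, the finite set $\VV(M)/\pi^a\VV(M)$ embeds equivariantly in the $G$-module $N=(M/\pi^aM)\otimes_RS$, and hence in $N/\frm^bN$ for large $b$.
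So its stabilizers are open, and $\VV(M)$ is a continuous representation.

Finally, take $\varphi$-invariants in the first isomorphism of \eqref{eq:comparison} and $G$-invariants in the second.
By Proposition \ref{prop:descent}(i), we obtain natural isomorphisms $\VV(\DD(V))\cong V$ and $\DD(\VV(M))\cong M$.
\end{proof}

\begin{remark}
The theorem covers systems in which $\varphi$ is not flat, such as $R=\cO_E[[t]]$ with $\varphi(t)=\pi t$.
The contraction condition was used only to compute $S^{\varphi=\id}$.
\end{remark}

\subsection{The system attached to a formal group}
\begin{proposition}\label{prop:RH}
The pair $(R_H,\varphi)$ is an $F$-dynamical system.
\end{proposition}

\begin{proof}
The ring $R_H$ is flat over $\cA_H$, hence $\pi$-torsion free, and $\pi\in\frp_H$.
We have seen that $\varphi$ induces the $q$-power map on $k_H$.
Since $\frp_H$ generates the maximal ideal of $R_H$, it remains to show that $\varphi^{df}(\frp_H)\subset\frp_H^2+\pi\cA_H$.

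The ring $\cA_H/\pi$ is a power series ring over a finite field, so its $p$-th powers are the series in the $t_{j,i}^p$.
As $\pi$ divides $c_\ell$ for $\ell<d$, formulas \eqref{eq:last} and \eqref{eq:pi} show that $t_{df}(\alpha_i)$ is a $p$-th power modulo $\pi$.
The same then holds for $\varphi^{df}(t_{j,i})=\varphi^j(t_{df}(\alpha_i))$, and hence for $\varphi^{df}(y)$ for every $y\in\cA_H$.
If $y\in\frp_H$ and $\varphi^{df}(y)\equiv b^p\pmod\pi$, then $b\in\frp_H$ because $\frp_H$ is prime.
This gives the required inclusion.
\end{proof}

\section{$(\varphi,\Gamma)$-modules}\label{sec:main}
In this section, we add the action of $\Gamma_L$ and prove Theorem \ref{intro:main}.

\subsection{The ring $R_{H,L}$ and the continuity condition}
Define
\[
R_{H,L}=(R_H)_{k_{H,L}},\qquad S=R_H^\sep=(R_{H,L})^\sep.
\]
By Proposition \ref{prop:RH}, the pair $(R_{H,L},\varphi)$ is an $F$-dynamical system.
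By $(*)$, the actions of $\Gal_K$ on $R_H$ and $k_H^\sep$ give an action on $S$ commuting with $\varphi$.
For the same reason, $R_H\to B$ and $k_H^\sep\subset\Cb$ give an equivariant map $S\to B$.
The subgroup $\Gal_{L_\infty}$ fixes $R_H$, so under \eqref{eq:galois} its action on $S$ is the natural action of $\Gal_{k_{H,L}}$.
In particular $R_{H,L}=S^{\Gal_{L_\infty}}$, and this ring carries an action of $\Gamma_L$.

We give a finitely generated $B$-module the quotient of the weak topology under any surjection from some $B^r$.
Since $B$ is a topological ring, the choice does not matter, the result is a topological $B$-module, and all $B$-linear maps are continuous.

\begin{definition}[{\cite[Definition 6.5]{Kiy}}]
An \emph{\'etale $(\varphi,\Gamma_L)$-module} over $R_{H,L}$ is an \'etale $\varphi$-module $M$ together with a semilinear action of $\Gamma_L$ that commutes with $\varphi$.
The diagonal action of $\Gal_L$ on $M\otimes_{R_{H,L}}B$ is required to be continuous.
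Morphisms are linear maps that respect $\varphi$ and $\Gamma_L$.
\end{definition}

\begin{lemma}\label{lem:continuity}
A linear action of $\Gal_L$ on a finitely generated $\cO_E$-module $V$ is continuous if and only if the diagonal action on $V\otimes_{\cO_E}B$ is continuous.
\end{lemma}

\begin{proof}
Decompose $V$ into cyclic modules.
In Teichm\"uller coordinates, the equivariant map $V\to V\otimes_{\cO_E}B$ becomes a product of copies of $\Fq\subset\Cb$.
It is thus a topological embedding, so continuity on $V\otimes_{\cO_E}B$ implies continuity on $V$.

Conversely, suppose that the action on $V$ is continuous, and let $v_1,\dots,v_r$ generate $V$.
The action on $B$ is coordinatewise, hence continuous.
So the map
\[
\Gal_L\times B^r\to V\otimes_{\cO_E}B,\qquad (\gamma,(b_i))\mapsto\sum_i\gamma(v_i)\otimes\gamma(b_i)
\]
is continuous.
It is the composite of the action map with the open surjection $\Gal_L\times B^r\to\Gal_L\times(V\otimes_{\cO_E}B)$, so the action map is continuous.
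\end{proof}

\subsection{The main equivalence}
\begin{theorem}\label{thm:main}
The functors
\[
\DD(V)=(V\otimes_{\cO_E}S)^{\Gal_{L_\infty}},\qquad
\VV(M)=(M\otimes_{R_{H,L}}S)^{\varphi=\id}
\]
are quasi-inverse equivalences between $\Rep_{\cO_E}(\Gal_L)$ and \'etale $(\varphi,\Gamma_L)$-modules over $R_{H,L}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:fds} and \eqref{eq:galois}, these formulas give quasi-inverse equivalences between $\Rep_{\cO_E}(\Gal_{L_\infty})$ and \'etale $\varphi$-modules over $R_{H,L}$.
For $V\in\Rep_{\cO_E}(\Gal_L)$, the diagonal action of $\Gal_L$ induces a semilinear action of $\Gamma_L$ on $\DD(V)$ commuting with $\varphi$.
For an \'etale $(\varphi,\Gamma_L)$-module $M$, it induces a linear action of $\Gal_L$ on $\VV(M)$.
The maps \eqref{eq:comparison} are given by multiplication, so they are $\Gal_L$-equivariant.
Hence so are the natural isomorphisms $\VV(\DD(V))\cong V$ and $\DD(\VV(M))\cong M$ obtained from them.

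Extending scalars along $S\to B$ gives equivariant homeomorphisms
\[
\DD(V)\otimes_{R_{H,L}}B\cong V\otimes_{\cO_E}B,\qquad
\VV(M)\otimes_{\cO_E}B\cong M\otimes_{R_{H,L}}B.
\]
By Lemma \ref{lem:continuity}, the first shows that $\DD(V)$ satisfies the continuity condition, and the second shows that $\Gal_L$ acts continuously on $\VV(M)$.
\end{proof}

\end{document}
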